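\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cor}{\mathfrak{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the evacuation time in the 1D Hughes model:\\ a sharp logarithmic law, jumps and chaotic dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long the evacuation of a corridor can last in the one-dimensional Hughes model. The results hold for all entropy solutions and allow non-classical shocks. They need neither uniqueness nor a bound on the total variation.

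For every convex cost the corridor is empty after a time $(\frac23+o(1))\log_2E_0$, where $E_0$ is the initial congestion cost, and the constant $\frac23$ is optimal. For Hughes' original cost $1/(1-\rho)$ the evacuation time is bounded independently of the initial density and is within a constant factor of the best possible one. For the linear cost $1+\alpha\rho$ its worst value is of order $\log\alpha$, so a crowd that is very keen to avoid congestion can be arbitrarily slow to leave.

For a concentrated group we compute the evacuation time up to a small error. It is a staircase function of $\alpha$, whose steps are given by an orbit of the tent map. This proves that the evacuation time is discontinuous in $\alpha$, with arbitrarily many jumps, a behaviour so far observed only numerically.
\end{abstract}

\section{Introduction}

The first thing asked of an evacuation model is the time at which the last person leaves. We study this quantity for the model of Hughes \cite{Hughes}.

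\subsection{Reactive choice of the exit}

In Hughes' model every pedestrian heads for the exit that is cheapest given the present distribution of the crowd. The choice is revised continuously and anticipates nothing. A pedestrian may therefore turn back, and may do so many times. There is no obvious reason for this process to end, or for it to be efficient.

\subsection{A state of the art}

We refer to \cite{survey} for a survey. Entropy solutions in one dimension and Riemann-type problems were studied in \cite{EGR,AD}. Existence in the absence of non-classical shocks, that is, when nobody turns back, was proved in \cite{AGR,DFRR}. Andreianov, Rosini and Stivaletta \cite{ARS} obtained existence for linear costs and arbitrary data by a many-particle approximation, and a fixed-point proof was given in \cite{AG}. Storbugt \cite{Storbugt} constructed weak solutions for nonlinear costs, with a turning curve that is continuous and of bounded variation.

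Much less is known about the evacuation time. A cost that optimizes it in some basic configurations was proposed in \cite{EGR}. In \cite{ARS} it is shown to be finite for each particle system, without a bound. The same paper computes it as a function of the slope $\alpha$ of the cost, finds a graph with several jumps, and leaves open whether it depends continuously on $\alpha$ in the continuum model. Further simulations in \cite{AFRS} show a strong sensitivity to $\alpha$, attributed to pedestrians who turn back. We know of no earlier general quantitative bound in the presence of non-classical shocks, and of no proof of these instabilities. For a different model, namely networks of point queues, the termination and the efficiency of reactive routing are studied in \cite{GHS,GH}.

\subsection{The model}

The corridor is $\cor:=(-1,1)$, with exits at $x=\pm1$. The maximal density and the maximal speed are normalized to $1$. We use the open-end formulation of \cite{ARS}: the density $\rho$ and the turning curve $\xi$ solve
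\begin{gather}
\rho_t+\bigl(\sign(x-\xi(t))\,f(\rho)\bigr)_x=0,\qquad \rho(0,x)=\overline\rho(x),\qquad t>0,\ x\in\R,\label{e:pde}\\
\int_{-1}^{\xi(t)}c(\rho(t,x))\dd x=\int_{\xi(t)}^{1}c(\rho(t,x))\dd x.\label{e:bal}
\end{gather}
Here $f(\rho)=\rho\,v(\rho)$ is the flux, $v$ the speed and $c$ the running cost. We make the usual assumptions
\begin{gather}
f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad f'(0)=1,\quad f''\leq-2\beta<0,\tag{V}\label{V}\\
c\in C^2([0,1)),\quad c(0)=1,\quad c'\geq0,\quad c''\geq0,\tag{C}\label{C}\\
\overline\rho\colon\R\to[0,R]\text{ is measurable},\quad \overline\rho=0\text{ outside }\cor,\quad M_0:=\textstyle\int\overline\rho>0.\tag{I}\label{I}
\end{gather}
In \eqref{I} we take $R<1$, and we also allow $R=1$ when $c\in C^2([0,1])$. By \eqref{V} we have $0\leq v\leq1$ and $v'\leq-\beta$. The maximum point of $f$ is denoted by $\rho_c$.

The main examples are the linear cost $c=1+\alpha\rho$ and Hughes' original cost $c=1/v$. The latter satisfies \eqref{C} for the standard speed $v=1-\rho$.

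\subsection{Summary of the results and outline of the paper}

The mechanism behind our results can be seen on a small group with a very steep cost. The group splits into two nearly equal halves, which walk in opposite directions. When the first half has left, its exit becomes attractive, and the remaining half splits again. Each round halves the crowd. If $y_j$ is the duration of round $j$, then
\[
y_{j+1}=2\min\{y_j,1-y_j\}.
\]
This is the tent map. Its orbits satisfy $2y_j+y_{j+1}\leq2$, so a round lasts at most $2/3$ on average, with equality at the fixed point $y=2/3$.

Our main observation is that the inequality $2y_j+y_{j+1}\leq2$ holds, up to a controlled error, for every solution and every convex cost. One only has to let $y_j$ be the time needed to halve the congestion cost. The proof treats the cost as an entropy and follows backward characteristics issued from the exits. A relation between the convexity of the cost and the variation of $\xi$ is already present in \cite{Storbugt}.

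Section~\ref{s:main} contains the statements. Section~\ref{s:tools} develops the basic estimates. In Section~\ref{s:finite} we prove that the evacuation ends, and in Section~\ref{s:log} we prove the logarithmic law. Section~\ref{s:group} describes the motion of a concentrated group, and Section~\ref{s:case} draws the consequences.

\section{Main results}\label{s:main}

We adopt the notion of solution of \cite{ARS}, except that the turning curve need not be Lipschitz. Throughout, $\sigma(t,x):=\sign(x-\xi(t))$.

\begin{definition}[Entropy solution]\label{d:sol}
A pair $\rho\in C^0([0,\infty);L^1(\R;[0,R]))$, $\xi\in C^0([0,\infty);\cor)$ is an entropy solution if $\rho(0,\cdot)=\overline\rho$, if \eqref{e:bal} holds for all $t$, and if
\begin{equation}\label{e:entro}
\iint\Bigl(|\rho-\kappa|\,\varphi_t+\sigma\sign(\rho-\kappa)\bigl(f(\rho)-f(\kappa)\bigr)\varphi_x\Bigr)\dd x\dd t+2f(\kappa)\int\varphi(t,\xi(t))\dd t\geq0
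\end{equation}
for all $\kappa\in[0,1]$ and all non-negative $\varphi\in C_c^\infty((0,\infty)\times\R)$.
\end{definition}

For linear costs, an entropy solution exists for every datum satisfying \eqref{I}; see \cite{ARS} and \cite[Proposition~1.9]{AG}. The mass in the corridor, the \emph{congestion cost} and the \emph{evacuation time} are
\[
M(t):=\int_\cor\rho\dd x,\qquad E(t):=\int_\cor\bigl(c(\rho)-1\bigr)\dd x,\qquad T:=\inf\{t:M(t)=0\}.
\]
We write $E_0:=E(0)$. The letter $C$ denotes constants that depend \emph{only on $f$}. In particular they do not depend on the cost, on $R$, or on the solution.

\begin{theorem}[Logarithmic law]\label{t:log}
Assume \eqref{V}, \eqref{C}, \eqref{I}, and set $\mathcal L:=\log_2\bigl(2+\min\{E_0,c(\rho_c)\}\bigr)$. Every entropy solution satisfies
\begin{equation}\label{e:log}
T\leq\tfrac23\,\mathcal L+C\sqrt{\mathcal L}.
\end{equation}
For the linear cost $c=1+\alpha\rho$ there holds
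\begin{equation}\label{e:loglin}
T\leq\tfrac23\log_2(2+\alpha M_0)+C.
\end{equation}
\end{theorem}

The minimum in $\mathcal L$ shows that the size of the cost at high densities plays no role. For Hughes' original cost, $T$ is bounded by a constant, however close $\overline\rho$ is to a complete jam.

We next compare $T$ with what a planner could achieve. Speeds do not exceed $1$, and the flux through each exit does not exceed $f(\rho_c)$. Hence no choice of the directions can empty the corridor before the time
\[
T_\flat:=\max\Bigl\{d_0,\ \frac{M_0}{2f(\rho_c)}\Bigr\},\qquad d_0:=\sup\{1-|x|:x\in\supp\overline\rho\}.
\]

\begin{theorem}[Efficiency for a fixed cost]\label{t:eff}
Assume \eqref{V}, \eqref{C}, \eqref{I}. Every entropy solution satisfies $T\leq C'\,T_\flat$, where $C'$ depends only on $f$ and on the number $c(\rho_c)$.
\end{theorem}

The third result computes $T$ for a group concentrated near a point $x_0\in\cor$. Define
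\begin{equation}\label{e:orbit}
z_0:=|x_0|,\qquad z_{j+1}:=|2z_j-1|,\qquad S_k:=\sum_{j=0}^{k}(1-z_j),\qquad A_k:=\sum_{j=0}^{k-1}2^{j+1}z_j,
\end{equation}
with $A_0=0$. The numbers $1-z_j$ form an orbit of the tent map.

\begin{theorem}[Evacuation of a concentrated group]\label{t:tent}
Assume \eqref{V}, \eqref{I} and $c=1+\alpha\rho$ with $\alpha>0$. There is a constant $C_*$, depending only on $f$, with the following property. Let $J\in\mathbb N$, $\delta\in(0,1)$ and $\varepsilon:=C_*10^J\sqrt\delta$. Suppose that
\[
\supp\overline\rho\subset[x_0-\delta,x_0+\delta],\qquad \varepsilon<z_j<1-\varepsilon\ \text{ for }0\leq j\leq J,\qquad \alpha M_0\leq A_{J+1}-\varepsilon .
\]
Then for every entropy solution there is $k\in\{0,\dots,J\}$ such that
\[
A_k-\varepsilon\leq\alpha M_0\leq A_{k+1}+\varepsilon\qquad\text{and}\qquad|T-S_k|\leq\varepsilon .
\]
\end{theorem}

If $x_0$ is not a dyadic rational, all $z_j$ lie in $(0,1)$. Letting $\delta\to0$ with $\alpha M_0=A$ fixed and different from all $A_k$, we then get
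\[
T\ \longrightarrow\ \mathcal T(A,x_0):=\sum_{j\,:\,A_j<A}(1-z_j).
\]

\begin{corollary}\label{c:main}
Assume \eqref{V} and consider the linear costs $c=1+\alpha\rho$.
\begin{enumerate}
\item[(a)] \emph{Sharpness.} For every $A>0$, the supremum of $T$ over all slopes, data and solutions with $\alpha M_0=A$ lies between $\frac23\log_2(1+\frac32A)$ and $\frac23\log_2(2+A)+C$.
\item[(b)] \emph{Inefficiency of steep costs.} For large $\alpha$, the supremum of $T$ over all data and solutions lies between $\frac1{15}\log_2\alpha-1$ and $\frac23\log_2\alpha+C$. The lower bound is attained by data for which $T<1$ when $\alpha=0$.
\item[(c)] \emph{Jumps.} For every $J$ there is $\delta>0$ such that, for any datum supported in $[\frac13-\delta,\frac13+\delta]$ and any choice of one solution for each $\alpha$, the map $\alpha\mapsto T$ has at least $J$ points of discontinuity. At each of them its oscillation exceeds $\frac12$.
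\item[(d)] \emph{Chaotic dependence on the position.} As $A\to\infty$, the ratio $\mathcal T(A,x_0)/\log_2A$ tends to $\frac12$ for almost every $x_0$, and to $\frac23$ for a dense set of $x_0$.
\end{enumerate}
\end{corollary}

\section{The cost as an entropy}\label{s:tools}

Fix an entropy solution. The model is invariant under $x\mapsto-x$, and we use this symmetry freely. Set
\[
e(\rho):=c(\rho)-1,\qquad q(\rho):=\int_0^\rho c'(r)f'(r)\dd r .
\]
Since $c'$ is non-negative and non-decreasing while $f'$ is decreasing,
\begin{equation}\label{e:q}
q\geq0\ \text{ on }[0,\rho_c],\qquad f'(\rho)\,e(\rho)\leq q(\rho)\leq v(\rho)\,e(\rho).
\end{equation}
The last inequality is Chebyshev's integral inequality. Let $E_-(t)$ and $E_+(t)$ be the integrals of $e(\rho)$ over $(-1,\xi(t))$ and $(\xi(t),1)$. Then \eqref{e:bal} reads
\begin{equation}\label{e:half}
E_\pm(t)=\tfrac12E(t)\pm\xi(t).
\end{equation}

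\subsection{Entropy inequalities and characteristics}

\begin{lemma}
The equation in \eqref{e:pde} holds in the sense of distributions on $(0,\infty)\times\R$, and so do
\begin{gather}
\partial_t(\rho-\kappa)_++\partial_x\Bigl(\sigma\,\mathbf 1_{\{\rho>\kappa\}}\bigl(f(\rho)-f(\kappa)\bigr)\Bigr)\leq0,\qquad\kappa\in[0,1],\label{e:semi}\\
\partial_te(\rho)+\partial_x\bigl(\sigma\,q(\rho)\bigr)\leq0.\label{e:cost}
\end{gather}
\end{lemma}

\begin{proof}
The choices $\kappa=0$ and $\kappa=1$ in \eqref{e:entro} give the equation. Since $\int\sigma\varphi_x\dd x=-2\varphi(t,\xi(t))$, it follows that
\[
\iint\Bigl((\rho-\kappa)\varphi_t+\sigma\bigl(f(\rho)-f(\kappa)\bigr)\varphi_x\Bigr)\dd x\dd t=2f(\kappa)\int\varphi(t,\xi(t))\dd t .
\]
Adding this to \eqref{e:entro} gives \eqref{e:semi}. Finally $e(\rho)=c'(0)\rho+\int_0^Rc''(\kappa)(\rho-\kappa)_+\dd\kappa$ with $c''\geq0$, which gives \eqref{e:cost}.
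\end{proof}

The point is that \eqref{e:semi} and \eqref{e:cost} hold across the turning curve.

In the open set $\{t>0,\ x>\xi(t)\}$, the density is a Kruzhkov solution of $\rho_t+f(\rho)_x=0$. We use the following facts from \cite{Dafermos}. The one-sided limits $\rho(t,x^\pm)$ exist in this set. From each of its points $(t,x)$ there issues the \emph{backward characteristic}
\[
\chi(s)=x-f'(\varrho)(t-s),\qquad\varrho=\rho(t,x^-),
\]
and $\rho(s,\chi(s)^\pm)=\varrho$ for $s<t$, until $\chi$ meets $\xi$ or reaches $s=0$. The symmetric statement holds on the left of $\xi$. We call \emph{outward} the direction of $\sigma$.

\begin{lemma}\label{l:char}
\begin{enumerate}
\item[(i)] Mass and congestion cost flow outward, at non-negative rates, across every backward characteristic and across both exits. In particular the continuous functions $M$ and $E$ are non-increasing.
\item[(ii)] If a backward characteristic lasts a time $h$ and is crossed by the mass $m$, then its outward displacement is at least $h-\Lambda\sqrt{hm}$, where $\Lambda:=\|f''\|_\infty/\sqrt\beta$.
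\item[(iii)] The characteristics $\chi_t^\pm$ issued from $(t,\pm1)$ stay in $[-1,1]$. If $\chi_t^\pm$ is defined on $[s,t]$, then
\[
t-s\leq1\mp\chi_t^\pm(s)+C\sqrt{M(s)-M(t)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Across a characteristic with state $\varrho$, the outward rates are $f(\varrho)-\varrho f'(\varrho)\geq\beta\varrho^2$ for the mass and $q(\varrho)-f'(\varrho)e(\varrho)\geq0$ for the cost. Hence $m\geq h\beta\varrho^2$. Since $1-f'(\varrho)\leq\|f''\|_\infty\varrho$, we obtain (ii).

If $\rho(t,1^-)>\rho_c$, then $\chi_t^+$ has negative slope and reaches $s=0$ at a point beyond $x=1$. The datum vanishes near that point, so $\varrho=0$, a contradiction. Thus $\rho(t,\pm1^\mp)\leq\rho_c$, and $\chi_t^\pm$ stay in $[-1,1]$. Together with \eqref{e:q} and \eqref{e:cost}, this proves (i).

The mass balance between $-1$ and $\chi_t^+$ shows that the mass crossing $\chi_t^+$ during $[s,t]$ is at most $M(s)-M(t)\leq2$. By (ii), $h=t-s$ satisfies $h\leq2+\Lambda\sqrt{2h}$, so $h\leq C$. Applying (ii) once more gives (iii).
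\end{proof}

\subsection{Paths of the pedestrians}

The function $N(t,x):=\int_{-\infty}^x\rho(t,y)\dd y$ is Lipschitz, with $N_x=\rho$ and $N_t=-\sigma f(\rho)$. The pedestrian with label $n\in(0,M_0)$ is located at
\[
X(t,n):=\inf\{x:N(t,x)\geq n\}.
\]
We let $\nu(t):=N(t,\xi(t))$ be the label at the turning point.

The map $X(t,\cdot)$ pushes Lebesgue measure forward to $\rho\dd x$. For continuous $\psi$, the chain rule shows that $\rho\,\psi(N)$ solves the continuity equation with velocity $\sigma v(\rho)$. Testing it with $x$ gives
\[
\partial_tX=\bigl(\sigma v(\rho)\bigr)(t,X)\qquad\text{for a.e. }(t,n).
\]
So the paths are $1$-Lipschitz, and a pedestrian who has left $\cor$ never returns. For all but countably many $n$, the point $X(t,n)$ is the only solution of $N(t,x)=n$ at every rational time, and hence at every time by continuity. Statements about pedestrians are understood for almost every label.

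\begin{lemma}\label{l:walk}
A pedestrian who stays strictly on one side of $\xi$ during $[s,s+h]$ advances by at least $h-\Lambda\sqrt{hM_0}$.
\end{lemma}

\begin{proof}
Suppose that the pedestrian $n$ is on the right of $\xi$. Let $\chi$ be the backward characteristic issued from the final position. By Lemma~\ref{l:char}(i), $N(t,\chi(t))\geq n$ for $t\leq s+h$, so $\chi(t)\geq X(t,n)>\xi(t)$. Thus $\chi$ is defined on $[s,s+h]$ and $\chi(s)\geq X(s,n)$. We conclude by Lemma~\ref{l:char}(ii).
\end{proof}

For $|x|\leq1$ we introduce half the difference between the costs of the two exits,
\[
Z(t,x):=\frac12\Bigl(\int_{-1}^xc(\rho)\dd y-\int_x^1c(\rho)\dd y\Bigr).
\]
It satisfies $Z_x=c(\rho)$, $\sign Z=\sigma$ and $|x-\xi(t)|\leq|Z|\leq1+E/2$.

\begin{lemma}\label{l:Z}
As long as a pedestrian is in $\cor$, the quantity $|Z(t,X)|-E(t)/2$ increases at least at the rate $v(\rho(t,X))$. Moreover,
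\begin{equation}\label{e:nu}
|\nu(t)-\nu(s)|\leq\tfrac12\bigl(E(s)-E(t)\bigr)\qquad\text{for }s<t.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_-(t,x):=\int_{-1}^xe(\rho)\dd y$ and $F_+(t,x):=\int_x^1e(\rho)\dd y$. By \eqref{e:cost} and Lemma~\ref{l:char}(i), the distributions $\partial_tF_-+\sigma q(\rho)$ and $\partial_tF_+-\sigma q(\rho)$ are non-positive measures on $(0,\infty)\times\cor$. Their sum is $E'$. Since $Z=x+(F_--F_+)/2$, we get
\[
|\partial_tZ+\sigma q(\rho)|\leq-E'/2 .
\]
For a.e.\ $x$ the function $Z(\cdot,x)$ is continuous and locally of bounded variation, so the chain rule applies. Therefore $U:=|Z|-E/2$ satisfies
\[
U_t\geq-q(\rho),\qquad U_x=\sigma c(\rho).
\]
We mollify $U$ and differentiate it along a path. The mollifications of the right-hand sides converge boundedly and $\rho\dd x\dd t$-almost everywhere, hence almost everywhere along almost every path. In the limit, $U(t,X)$ increases at least at the rate $v(\rho)c(\rho)-q(\rho)$. By \eqref{e:q} this is at least $v(\rho)$.

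A pedestrian whose label lies between $\nu(s)$ and $\nu(t)$ meets $\xi$ at some time $s'\in[s,t]$. By the first claim,
\[
|X(s,n)-\xi(s)|\leq|Z(s,X(s,n))|\leq\tfrac12\bigl(E(s)-E(s')\bigr)\leq\tfrac12\bigl(E(s)-E(t)\bigr).
\]
At time $s$ all these pedestrians are on the same side of $\xi(s)$, and $\rho\leq1$. This gives \eqref{e:nu}.
\end{proof}

\section{Evacuation in finite time (proof of Theorem~\ref{t:eff})}\label{s:finite}

Lemma~\ref{l:Z} limits the distance that a pedestrian can walk. To limit the time as well, we have to show that jams dissolve. Set $b:=\beta\rho_c^2$.

\begin{lemma}\label{l:weight}
Let $W$ be continuous on $[t_0,t_1]\times\R$, with $W(t_0,\cdot)\leq0$. Assume that
\[
W_x=\sigma\rho\qquad\text{and}\qquad W_t\leq b-f(\rho)
\]
in the sense of distributions on $\{W>0\}$. Then $\rho(t_1,\cdot)\leq\rho_c$ a.e.\ on $\{W(t_1,\cdot)>0\}$.
\end{lemma}

\begin{proof}
Fix $\theta>0$. Let $\Theta$ be smooth and non-decreasing, equal to zero on $(-\infty,\theta]$ and positive on $(\theta,\infty)$. Test \eqref{e:semi}, for $\kappa=\rho_c$, with $\Theta$ composed with a mollification of $W$. This is allowed because $\rho(t,\cdot)$ has bounded support. In the limit,
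\[
\frac{\mathrm d}{\mathrm dt}\int(\rho-\rho_c)_+\Theta(W)\dd x\leq\int_{\{\rho>\rho_c\}}\Theta'(W)\Bigl[(\rho-\rho_c)\bigl(b-f(\rho)\bigr)+\rho\bigl(f(\rho)-f(\rho_c)\bigr)\Bigr]\dd x .
\]
The bracket equals $b(\rho-\rho_c)-\rho_c\,\rho\,\bigl(v(\rho_c)-v(\rho)\bigr)$. It is non-positive because $v'\leq-\beta$. The integral on the left vanishes at $t_0$, so it vanishes at $t_1$. Since $\theta$ is arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{p:finite}
\begin{enumerate}
\item[(i)] There is a time $\tau\leq M_0/b$ at which $\rho\leq\rho_c$ a.e.\ on the left of $\xi(\tau)$. At that time $E(\tau)\leq4c(\rho_c)$.
\item[(ii)] For every $t_0\geq0$ there holds $T\leq t_0+C\bigl(1+E(t_0)\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $0\leq\nu\leq M_0$, there is a first time $\tau\leq M_0/b$ at which $\nu(\tau)=b\tau$. Take $W:=bt-N$ on $[0,\tau]\times\R$. The set $\{W>0\}$ lies on the left of $\xi$, so Lemma~\ref{l:weight} applies. Hence $\rho(\tau,\cdot)\leq\rho_c$ where $N<\nu(\tau)$, and the remaining part of the left side is empty. By \eqref{e:bal},
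\[
1+\tfrac12E(\tau)=\int_{-1}^{\xi(\tau)}c(\rho)\dd x\leq2c(\rho_c).
\]

(ii) Take
\[
W:=|N-\nu(t)|+\tfrac12E(t)+b(t-t_0)-M_0-\tfrac12E(t_0).
\]
Then $W(t_0,\cdot)\leq0$. We have $\sign(N-\nu)=\sigma$ a.e.\ on $\{\rho>0\}$, so $W_x=\sigma\rho$. By the chain rule and \eqref{e:nu}, $W_t\leq b-f(\rho)$. Lemma~\ref{l:weight} shows that $\rho\leq\rho_c$ everywhere after the time $t_0+\bigl(M_0+E(t_0)/2\bigr)/b$.

From then on, $|Z|-E/2$ increases along each path at a rate at least $v(\rho_c)>0$, by Lemma~\ref{l:Z}. In $\cor$ this quantity lies between $-E(t_0)/2$ and $1$. So everybody has left after an additional time $\bigl(1+E(t_0)/2\bigr)/v(\rho_c)$. As $M_0\leq2$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:eff}]
Proposition~\ref{p:finite} gives $T\leq C\,c(\rho_c)$. It is therefore enough to consider $T_\flat$ smaller than a constant depending on $f$ and $c(\rho_c)$. Set $t_1:=M_0/b$, so that $t_1\leq CT_\flat$. We may assume that
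\[
d_0+t_1<\tfrac12,\qquad e(\rho_c)M_0/\rho_c\leq\tfrac12 .
\]
By the first inequality, $[-\frac12,\frac12]$ is empty up to the time $t_1$. By convexity, $e(\rho)\leq e(\rho_c)\rho/\rho_c$ for $\rho\leq\rho_c$. Thus $E_-\leq\frac12$ at the time $\tau$ of Proposition~\ref{p:finite}(i), and \eqref{e:half} gives $\xi(\tau)\geq-\frac14$. Hence $\rho(\tau,\cdot)\leq\rho_c$ on $x<0$. By \eqref{e:semi}, this bound persists up to $t_1$, since the middle of the corridor is empty. By symmetry it also holds at time $t_1$ on $x>0$.

For $t\geq t_1$ we therefore have $\rho\leq\rho_c$, $E\leq\frac12$ and $|\xi|\leq E/2\leq\frac14$. Everybody walks to the nearest exit with speed at least $v(\rho_c)$. So $T\leq t_1+(d_0+t_1)/v(\rho_c)\leq CT_\flat$.
\end{proof}

\section{The logarithmic law (proof of Theorem~\ref{t:log})}\label{s:log}

Set $\bar E(t):=E(t)-2$. The next lemma says that the congestion cost must drop before the turning curve can influence the exits. It drops by a factor $2$ if one exit is influenced, and by a factor $4$ if both are.

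\begin{lemma}\label{l:drop}
Let $0\leq s<t$.
\begin{enumerate}
\item[(i)] If one of the characteristics $\chi_t^\pm$ meets $\xi$ at a time in $[s,t)$, then $\bar E(s)\geq2\bar E(t)$.
\item[(ii)] If both do, then $\bar E(s)\geq4\bar E(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:cost} and Lemma~\ref{l:char}(i), the integral of $e(\rho)$ over each of the moving intervals
\[
(-1,\chi_t^+),\qquad(\chi_t^-,1),\qquad(\chi_t^-,\chi_t^+)
\]
is non-increasing in time, as long as the endpoints are defined. At time $t$ each of the three integrals equals $E(t)$. Denote by $s^\pm$ the time at which $\chi_t^\pm$ meets $\xi$.

(i) Suppose that $s^+\geq s$. The first interval gives
\begin{equation}\label{e:one}
E_-(s^+)\geq E(t).
\end{equation}
By \eqref{e:half} and the monotonicity of $E$, we get $E(s)/2+1\geq E(t)$. This is the claim.

(ii) By symmetry we may assume $s\leq s^-\leq s^+$. We use the second interval between the times $s^-$ and $s^+$, and the third one between $s^+$ and $t$:
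\[
E_+(s^-)\geq E_+(s^+)+\int_{\chi_t^-(s^+)}^{\xi(s^+)}e\bigl(\rho(s^+,x)\bigr)\dd x\geq E_+(s^+)+E(t).
\]
By \eqref{e:half} and \eqref{e:one}, $E_+(s^+)\geq E_-(s^+)-2\geq E(t)-2$. Therefore $E(s)/2+1\geq2E(t)-2$, which is the claim.
\end{proof}

Fix $t_0\geq0$ with $\bar E(t_0)>1$. For $j\geq1$, let $t_j$ be the first time at which $\bar E=2^{-j}\bar E(t_0)$. These times are finite by Proposition~\ref{p:finite}(ii), and they are strictly increasing. Put $y_j:=t_{j+1}-t_j$.

\begin{proposition}\label{p:tentineq}
For all $j\geq0$,
\begin{equation}\label{e:tentineq}
2y_j+y_{j+1}\leq2+C\sqrt{M(t_j)-M(t_{j+2})}.
\end{equation}
\end{proposition}

\begin{proof}
Take $t\in(t_j,t_{j+2})$ and $t'\in(t_j,t_{j+1})$, so that $\bar E(t_j)<4\bar E(t)$ and $\bar E(t_j)<2\bar E(t')$. By Lemma~\ref{l:drop}(ii), one of the characteristics $\chi_t^\pm$ does not meet $\xi$ during $[t_j,t]$. By symmetry, let it be $\chi_t^-$. By Lemma~\ref{l:drop}(i), $\chi_{t'}^+$ does not meet $\xi$ during $[t_j,t']$. Consequently
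\[
\chi_t^-(t_j)<\xi(t_j)<\chi_{t'}^+(t_j).
\]
Adding the estimates of Lemma~\ref{l:char}(iii) for these two characteristics gives
\[
(t-t_j)+(t'-t_j)\leq2+C\sqrt{M(t_j)-M(t_{j+2})}.
\]
It remains to let $t\uparrow t_{j+2}$ and $t'\uparrow t_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:log}]
Let $t_0$ be either $0$ or the time $\tau\leq C$ of Proposition~\ref{p:finite}(i). If $\bar E(t_0)\leq1$, then $T\leq C$ by Proposition~\ref{p:finite}(ii), and we are done.

Otherwise set $J:=\lceil\log_2\bar E(t_0)\rceil$. Then $E(t_J)\leq3$, so $T\leq t_J+C$ by the same proposition. We sum \eqref{e:tentineq} over $0\leq j<J$. The left-hand sides add up to $3(t_J-t_0)-y_0+y_J$, and $y_0\leq C$ by the case $j=0$. Hence
\begin{equation}\label{e:sum}
T\leq\tfrac23J+C+C\sum_{j=0}^{J-1}\sqrt{M(t_j)-M(t_{j+2})}.
\end{equation}
By the Cauchy--Schwarz inequality, the sum is at most $\sqrt{2JM_0}\leq2\sqrt J$. The better of the two choices of $t_0$ gives $J\leq\mathcal L+3$. Since $\mathcal L\geq1$, we obtain \eqref{e:log}.

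For the linear cost, $E=\alpha M$. Take $t_0=0$. For $j<J$ we have $\bar E(t_j)>1$, and so
\[
\alpha M(t_j)=\bar E(t_j)+2\leq3\bar E(t_j)\leq3\cdot2^{-j}\alpha M_0 .
\]
The sum in \eqref{e:sum} is then bounded by a constant, and \eqref{e:loglin} follows.
\end{proof}

\section{Motion of a concentrated group (proof of Theorem~\ref{t:tent})}\label{s:group}

In this section $c=1+\alpha\rho$ with $\alpha>0$. Along the path of a pedestrian in $\cor$ we have
\begin{equation}\label{e:Zlin}
Z=X(t,n)+\alpha\bigl(n-m(t)\bigr),\qquad m(t):=\tfrac12\bigl(N(t,-1)+N(t,1)\bigr).
\end{equation}
Here $m(t)$ is the median label of the people still inside. It is constant while nobody leaves, and non-increasing while nobody leaves through $x=-1$.

\begin{lemma}[One round]\label{l:round}
Assume that at a time $t_0$ the corridor contains a mass $\mu>0$, all of it in $[z-\delta,z+\delta]$. Set $\omega:=\delta+\Lambda\sqrt{M_0}$ and assume $2\omega<z<1-2\omega$. Then the mass $\mu'$ in the corridor at the time $t_0+1-z+\omega$ lies within distance $4\omega$ of $2z-1$, and
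\begin{equation}\label{e:mu}
\bigl(\tfrac12\alpha\mu-z-\delta\bigr)_+\leq\alpha\mu'\leq\bigl(\tfrac12\alpha\mu-z+\delta\bigr)_+ .
\end{equation}
Moreover, $T\geq t_0+1-z-\delta$.
\end{lemma}

\begin{proof}
We count time from $t_0$. Speeds do not exceed $1$. So nobody leaves before the time $1-z-\delta$, which proves the last claim, and nobody reaches $x=-1$ before the time $1+z-\delta>1$.

Call a pedestrian \emph{right-going} if $Z>0$ initially, and \emph{left-going} if $Z<0$ initially. The labels inside fill an interval of length $\mu$ centred at $m$. By \eqref{e:Zlin}, the mass $\mu'$ of the left-going pedestrians satisfies \eqref{e:mu}.

Up to the time $1$, the function $m$ is non-increasing. By \eqref{e:Zlin}, the right-going pedestrians keep $Z>0$. By Lemma~\ref{l:walk}, they have all left at the time $1-z+\omega<1$.

Up to the time $1-z-\delta$, the function $m$ is constant, so the left-going pedestrians keep $Z<0$. By Lemma~\ref{l:walk}, at that time they are within distance $\omega$ of $z-(1-z-\delta)=2z-1+\delta$. During the remaining time $\omega+\delta$ they move by at most $\omega+\delta$, in whichever direction. Thus they end within distance $2\omega+2\delta\leq4\omega$ of $2z-1$. Since $2\omega<z<1-2\omega$, they are all still in $\cor$.
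\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tent}]
Define $\delta_0:=\delta$, $\omega_j:=\delta_j+\Lambda\sqrt{M_0}$ and $\delta_{j+1}:=4\omega_j$. Then $\delta_j\leq\omega_j\leq5^j\omega_0$. Since $M_0\leq2\delta$, we have $\omega_0\leq(1+\Lambda\sqrt2)\sqrt\delta$. With $C_*:=3(1+\Lambda\sqrt2)$ it follows that
\begin{equation}\label{e:err}
2\sum_{j=0}^{J}\omega_j<\varepsilon,\qquad\sum_{j=0}^{J}2^{j+1}\delta_j<\varepsilon .
\end{equation}
In particular $2\omega_j<z_j<1-2\omega_j$ for $j\leq J$.

We apply Lemma~\ref{l:round} repeatedly, reflecting the corridor when necessary. Round $j$ starts at the time $\sum_{i<j}(1-z_i+\omega_i)$, with a mass $\mu_j$ located within $\delta_j$ of $z_j$ or of $-z_j$. This goes on as long as $j\leq J$ and $\mu_j>0$. Put $a_j:=\alpha\mu_j$. By \eqref{e:mu},
\[
|a_{j+1}-(\tfrac12a_j-z_j)|\leq\delta_j\quad\text{if }\mu_{j+1}>0,\qquad\tfrac12a_j-z_j\leq\delta_j\quad\text{if }\mu_{j+1}=0 .
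\]
Multiplying by $2^{j+1}$ and summing, we find that
\begin{equation}\label{e:aj}
\bigl|2^ja_j-(\alpha M_0-A_j)\bigr|\leq\sum_{i<j}2^{i+1}\delta_i\qquad\text{whenever }j\leq J+1\text{ and }\mu_j>0 .
\end{equation}
If $\mu_{J+1}>0$, then \eqref{e:aj} and \eqref{e:err} give $\alpha M_0>A_{J+1}-\varepsilon$, contrary to the assumption. So there is $k\leq J$ with $\mu_k>0$ and $\mu_{k+1}=0$.

From $a_k>0$ and \eqref{e:aj} we get $\alpha M_0>A_k-\varepsilon$. From $2^ka_k\leq2^{k+1}(z_k+\delta_k)$ and \eqref{e:aj} we get $\alpha M_0<A_{k+1}+\varepsilon$. Finally, the corridor is emptied during round $k$, so
\[
S_k-\delta_k\leq T\leq S_k+\sum_{j\leq k}\omega_j .
\]
By \eqref{e:err}, $|T-S_k|\leq\varepsilon$.
\end{proof}

\section{A case study (proof of Corollary~\ref{c:main})}\label{s:case}

The slowest group sits at $x_0=1/3$. In this case $z_j=1/3$ for all $j$, so
\[
S_k=\tfrac23(k+1),\qquad A_k=\tfrac23(2^k-1),\qquad\mathcal T\bigl(A,\tfrac13\bigr)=\tfrac23\bigl\lceil\log_2\bigl(1+\tfrac32A\bigr)\bigr\rceil .
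\]
Whenever Theorem~\ref{t:tent} applies with this $x_0$, the inequality $\alpha M_0\leq A_{k+1}+\varepsilon$ gives
\begin{equation}\label{e:low}
T\geq\tfrac23\log_2\bigl(1+\tfrac32(\alpha M_0-\varepsilon)\bigr)-\varepsilon .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The upper bounds in (a) and (b) follow from \eqref{e:loglin} and $M_0\leq2$.

(a) Choose $J$ with $A_{J+1}>A$. Take data supported in $[\frac13-\delta,\frac13+\delta]$, set $\alpha:=A/M_0$, and let $\delta\to0$ in \eqref{e:low}.

(b) Take $\delta:=\alpha^{-9/10}$ and $\overline\rho:=\frac12\mathbf 1_{[1/3-\delta,\,1/3+\delta]}$, so that $\alpha M_0=\alpha^{1/10}$. Let $J:=\lceil\frac1{10}\log_2\alpha\rceil$. Then
\[
\varepsilon\leq10\,C_*\,\alpha^{(\log_210)/10-9/20}\longrightarrow0\qquad\text{as }\alpha\to\infty .
\]
Also $A_{J+1}\geq\frac43\alpha M_0-\frac23$, which exceeds $\alpha M_0+\varepsilon$ for large $\alpha$. So Theorem~\ref{t:tent} applies, and \eqref{e:low} gives $T\geq\frac1{15}\log_2\alpha-1$. With the constant cost we have $\xi\equiv0$, and Lemma~\ref{l:walk} gives $T\leq\frac23+\delta+\Lambda\sqrt\delta<1$ for the same datum.

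(c) Choose $\delta$ so that $\varepsilon<\frac1{12}$, and fix $k\in\{1,\dots,J\}$. In the range $0<\alpha M_0\leq A_{J+1}-\varepsilon$, Theorem~\ref{t:tent} shows that $T$ never takes a value in $(S_{k-1}+\varepsilon,S_k-\varepsilon)$. It lies below this interval when $\alpha M_0<A_k-\varepsilon$, and above it when $\alpha M_0>A_k+\varepsilon$. Let $\alpha_k$ be the infimum of the slopes for which $T\geq S_k-\varepsilon$. Then $|\alpha_kM_0-A_k|\leq\varepsilon$, so the points $\alpha_k$ are distinct. At each of them the oscillation of $T$ is at least $\frac23-2\varepsilon>\frac12$.

(d) From \eqref{e:orbit} we have $z_{j-1}+2z_{j-2}\geq1$, and hence $2^{j-2}\leq A_j<2^{j+1}$ for $j\geq2$. The sum defining $\mathcal T(A,x_0)$ therefore has $\log_2A+O(1)$ terms. The tent map preserves Lebesgue measure on $[0,1]$ and is ergodic. Birkhoff's theorem gives the limit $\frac12$ for almost every $x_0$. The points whose orbit reaches $z=\frac13$ are dense and not dyadic, and for them the limit is $\frac23$.
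\end{proof}

\begin{remark}
The lower bounds also apply to the particle system of \cite{ARS} as the number of particles tends to infinity. Under the hypotheses of that paper, subsequences of the approximate densities converge in $L^1$ to entropy solutions. If no particle is in $\cor$, the approximate mass in $\cor$ is at most the mass of one particle. Along such a subsequence, the lower limit of the microscopic evacuation times is therefore at least $T$.
\end{remark}

\begin{remark}
Theorems~\ref{t:log} and~\ref{t:eff} are a priori estimates and make no claim about existence for nonlinear costs. Theorem~\ref{t:tent} concerns concentrated groups of small mass. It exhibits a mechanism for jumps like those computed in \cite{ARS}, but does not cover the particular datum used there. We do not know whether $T\to\infty$ as $\alpha\to\infty$ for a fixed generic datum, nor whether the remainder $\sqrt{\mathcal L}$ in \eqref{e:log} can be replaced by a constant for all convex costs.
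\end{remark}

\end{document}
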